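\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{On $1$-cross intersecting set pairs and decompositions of complete multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $1$-cross intersecting system of pairs of $n$-element sets has fewer than $2.432^n$ pairs. The construction of F\"uredi et al.~\cite{FGK} has about $2.236^n$ pairs, whereas Bollob\'as's bound is about $4^n$. For sets of sizes $a$ and $b$, we determine the $a$-th root of the maximum to within $1$. The same method gives a lower bound on the total order of complete bipartite graphs that cover each edge of a complete graph exactly $\lambda$ times. This bound is sharp whenever there is a Hadamard matrix of order $2\lambda$, and we find all the cases of equality.
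\end{abstract}

\section{Introduction}

A system $\{(A_i,B_i)\}_{i=1}^m$ of pairs of finite sets is \emph{$t$-cross intersecting} if $A_i \cap B_i = \emptyset$ for all $i$, and $|A_i \cap B_j| = t$ for all $i \ne j$. For positive integers $a,b,t$, let $m(a,b,t)$ be the largest $m$ for which there is such a system with $|A_i| \le a$ and $|B_i| \le b$ for all $i$. F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} raised the problem of estimating $m(a,b,1)$, and in particular $m(n,n,1)$.

Their lower bounds come from a product construction. Given two $t$-cross intersecting systems $\{(A_i,B_i)\}_i$ and $\{(A'_k,B'_k)\}_k$, take for each $i$ a copy $\{(A'_{ik},B'_{ik})\}_k$ of the second system on new elements. The pairs $(A_i \cup A'_{ik}, B_i \cup B'_{ik})$ again form a $t$-cross intersecting system. Hence
\begin{equation} \label{product}
m(a+a',b+b',t) \ge m(a,b,t)\, m(a',b',t),
\end{equation}
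and the limit $C = \lim_{n \to \infty} m(n,n,1)^{1/n}$ exists. The five pairs $A_i = \{i,i+1\}$, $B_i = \{i-1,i+2\}$ in $\mathbb{Z}_5$ give $C \ge \sqrt{5} = 2.236\ldots$. Similarly, from $m(1,b,1) \ge b+1$ one gets $m(a,b,1) \ge (\lfloor b/a \rfloor + 1)^a$.

In the other direction, the theorem of Bollob\'as~\cite{B} gives $m(a,b,1) \le \binom{a+b}{a}$, so $C \le 4$. For $a,b \ge 2$, Holzman~\cite{H21} gained a factor of $\frac{29}{30}$, and Kostochka et al.~\cite{KMN} a factor of $\frac56$. King, Magnan and Palmer~\cite{KMP} recently proved that $m(n,n,1)/\binom{2n}{n}$ decays exponentially, which confirms a conjecture from~\cite{FGK} and shows that $C<4$. We bring the upper bounds close to the constructions.

\begin{theorem} \label{main}
Let $a,b \ge 1$ be integers, let $m = m(a,b,1)$, and put $c = 1 - \frac12 e^{-3/2} = 0.888\ldots$. Then
\[
\mathrm{(i)} \quad m \le e^{c\sqrt{ab}}, \qquad\qquad \mathrm{(ii)} \quad m^{1/a} + m^{-1/a} \le \frac{b}{a} + 2.
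\]
\end{theorem}

By (ii) and the construction above,
\[
\frac{b}{a} < m(a,b,1)^{1/a} < \frac{b}{a} + 2
\]
for all $a$ and $b$. This settles the growth rate whenever $b/a \to \infty$. If also $a \to \infty$, then the $a$-th root of Bollob\'as's bound is too large by a factor tending to $e$. In the balanced case we fall short of an exact answer: (i) gives $2.236 < C < 2.432$, and the value of $C$ remains open.

We do obtain an exact answer to the undirected form of the problem. A \emph{decomposition} of the multigraph $\lambda K_m$ is an indexed family of complete bipartite graphs, with disjoint nonempty sides $S_v, T_v \subseteq [m]$, which covers every edge of $K_m$ exactly $\lambda$ times. Its \emph{weight} is $\sum_v (|S_v|+|T_v|)$. The number of graphs in a decomposition was studied by Graham and Pollak~\cite{GP} for $\lambda=1$, and by de Caen et al.~\cite{CGP} in general. For $\lambda=1$ the weight is at least $m \log_2 m$, by Hansel's lemma~\cite{Ha,KS}. If the edges only need to be covered \emph{at least} $\lambda$ times, then weight $(1+o(1))\, m \log_2 m$ suffices for every fixed $\lambda$; see Kim and Lee~\cite{KL}. With exact multiplicities the leading constant changes.

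\begin{theorem} \label{multi}
Every decomposition $\{(S_v,T_v)\}_{v \in V}$ of $\lambda K_m$ satisfies
\[
\sum_{v \in V} (|S_v|+|T_v|) \;\ge\; 2\sum_{v \in V} \sqrt{|S_v||T_v|} \;\ge\; (2\lambda-1)\, m \log_{2\lambda} m.
\]
\end{theorem}

Our starting point is Holzman's work on $2$-colored graphs~\cite{H19}. He encodes his problem as a partition into product sets, bounds the number of parts by a sum of squares argument in the style of Tverberg~\cite{T}, and uses counting where this bound is too weak. Here we need to bound the sizes of the parts, not their number. We therefore apply the linear algebra only to the parts above a threshold, count the points in the remaining parts, and integrate over the threshold.

Theorem~\ref{main} is proved in Section~2. Section~3 proves Theorem~\ref{multi} and describes its extremal decompositions. Section~4 treats larger intersections and sets of unequal sizes, and restates our result for bipartite graphs.

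\section{Proof of Theorem~\ref{main}}

Let $\{(A_i,B_i)\}_{i=1}^m$ be $1$-cross intersecting, with $|A_i| \le a$, $|B_i| \le b$ and $m \ge 2$. For an element $v$ put
\[
S_v = \{ i : v \in A_i \}, \qquad T_v = \{ j : v \in B_j \}, \qquad \gamma_v = \sqrt{|S_v||T_v|},
\]
and let $V$ be the set of elements with $\gamma_v > 0$. The sets $S_v \times T_v$, $v \in V$, partition the off-diagonal positions of an $m \times m$ matrix. In particular $S_v \cap T_v = \emptyset$, and
\begin{equation} \label{gamma}
\gamma_v \le \frac{m}{2}, \qquad \sum_{v \in V} \gamma_v^2 = m^2 - m.
\end{equation}
Double counting and the Cauchy--Schwarz inequality give
\begin{equation} \label{sizes}
\sum_{v \in V} |S_v| \le ma, \qquad \sum_{v \in V} |T_v| \le mb, \qquad \sum_{v \in V} \gamma_v \le m\sqrt{ab}.
\end{equation}

Let $N_v$ be the indicator matrix of $S_v \times T_v$, and let $J$ be the all-ones matrix. For $L \subseteq V$ we define
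\begin{equation} \label{RL}
R_L \;=\; J - \sum_{v \in L} N_v \;=\; I + \sum_{v \notin L} N_v.
\end{equation}
The first expression shows that $R_L$ has rank at most $|L|+1$. The second shows that it is a $0/1$ matrix with ones on the diagonal.

For a real $m \times m$ matrix $X$, let $\|X\|^2$ be the sum of the squares of its entries, and put
\[
Q(X) = 2 \tr X - \|X\|^2.
\]
For every orthonormal basis $e_1,\ldots,e_m$ of $\mathbb{R}^m$ we have the identity
\begin{equation} \label{squares}
Q(X) = \sum_{k=1}^m \bigl( 1 - |X^{\top} e_k - e_k|^2 \bigr).
\end{equation}
It yields the following form of a well-known inequality between trace and rank (see Alon~\cite{A}).

\begin{proposition} \label{rank}
$Q(X) \le \operatorname{rank} X$.
\end{proposition}

\noindent \textbf{Proof} Choose the basis so that $m - \operatorname{rank} X$ of its vectors solve the homogeneous system $X^{\top} e = 0$. Their terms in (\ref{squares}) vanish, and each other term is at most $1$. $\square$

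\bigskip

We begin with part (ii). For $y>0$ let $L_y = \{ v \in V : |T_v| > y \}$, and let $r_i(y)$ be the number of ones in row $i$ of $R_{L_y}$. Divide row $i$ by $r_i(y)$, for each $i$. The resulting matrix $X$ has $\tr X = \|X\|^2 = \sum_i 1/r_i(y)$, so Proposition~\ref{rank} gives
\begin{equation} \label{rows}
\sum_{i=1}^m \Bigl( \frac{1}{r_i(y)} - \frac{1}{m} \Bigr) \le |L_y|.
\end{equation}
By (\ref{sizes}), the integral of the right-hand side over $y>0$ is $\sum_v |T_v| \le mb$.

Now fix $i$. The sets $T_v$, $v \in A_i \cap V$, partition $[m] \setminus \{i\}$. List their sizes as $\beta_1 \le \cdots \le \beta_a$, adding zeros if there are fewer than $a$ of them. Put $\sigma_k = 1 + \beta_1 + \cdots + \beta_k$, so that $\sigma_0 = 1$ and $\sigma_a = m$. Since $r_i(y) = 1 + \sum_{\beta_k \le y} \beta_k$, we have
\[
\frac{1}{r_i(y)} - \frac1m = \sum_{k :\, \beta_k > y} \Bigl( \frac{1}{\sigma_{k-1}} - \frac{1}{\sigma_k} \Bigr).
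\]
The integral of this expression over $y>0$ is
\begin{align*}
\sum_{k=1}^a \beta_k \Bigl( \frac{1}{\sigma_{k-1}} - \frac{1}{\sigma_k} \Bigr)
&= \sum_{k=1}^a \Bigl( \frac{\sigma_k}{\sigma_{k-1}} + \frac{\sigma_{k-1}}{\sigma_k} - 2 \Bigr) \\
&\ge a \bigl( m^{1/a} + m^{-1/a} - 2 \bigr),
\end{align*}
by two applications of the inequality between arithmetic and geometric means. Summing over $i$ and using (\ref{rows}), we obtain (ii).

For part (i) we use many thresholds at once. The gain comes from the fact that the largest parts are subtracted in the same way at all of them. Define a continuous nondecreasing function on $(0,\infty)$ by
\[
\psi(x) =
\begin{cases}
x^2 & \text{if } 2x \le 1, \\
\frac14 + \frac12 \ln (2x) & \text{if } 1 \le 2x \le e^{3/2}, \\
1 & \text{if } 2x \ge e^{3/2}.
\end{cases}
\]

\begin{proposition} \label{window}
For every $\tau > 0$ we have $(2\tau - \tau^2)\, m \le 1 + \sum_{v \in V} \psi(\tau \gamma_v)$.
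\end{proposition}

\noindent \textbf{Proof} Let $K = \{ v \in V : 2\tau\gamma_v \ge e^{3/2} \}$. For $0 < s < 2\tau$ let
\[
L(s) = \{ v \in V \setminus K : s\gamma_v \ge 1 \},
\]
and let $W(s)$ be the span of the indicator vectors of the sets $S_v$, $v \in L(s)$. The spaces $W(s)$ increase with $s$, and are zero for small $s$. Hence there are an orthonormal basis $e_1,\ldots,e_m$ and numbers $s_1,\ldots,s_m \in (0,2\tau]$ such that each $W(s)$ is spanned by the vectors $e_k$ with $s_k \le s$.

Put $y_k = R_K^{\top} e_k$. If $s_k > s$, then $e_k$ is orthogonal to $W(s)$, and therefore $R_{K \cup L(s)}^{\top} e_k = y_k$. At most $|L(s)|$ indices have $s_k \le s$, and each of them contributes at most $1$ in (\ref{squares}). Thus
\[
Q(sR_{K \cup L(s)}) \le |L(s)| + \sum_{k :\, s_k > s} \bigl( 2s \langle y_k,e_k \rangle - s^2 |y_k|^2 \bigr).
\]
On the other hand, counting the ones in (\ref{RL}) gives
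\[
Q(sR_{K \cup L(s)}) = (2s - s^2)\, m - \sum_{v \notin K \cup L(s)} s^2 \gamma_v^2.
\]
Combining the two, we get
\begin{equation} \label{slice}
(2s-s^2)\, m \le \sum_{v \notin K} \min(1, s^2\gamma_v^2) + \sum_{k :\, s_k > s} \bigl( 2s \langle y_k,e_k \rangle - s^2 |y_k|^2 \bigr).
\end{equation}

We integrate (\ref{slice}) over $(0,2\tau)$ with respect to $\frac{ds}{2s}$. The left-hand side gives $(2\tau-\tau^2)\,m$, and the term of $v \notin K$ gives $\psi(\tau\gamma_v)$. The term of the index $k$ gives
\[
\int_0^{s_k} \bigl( 2s \langle y_k,e_k \rangle - s^2 |y_k|^2 \bigr) \frac{ds}{2s}
= s_k \langle y_k,e_k \rangle - \frac{s_k^2}{4} |y_k|^2
= 1 - \Bigl| \frac{s_k}{2}\, y_k - e_k \Bigr|^2.
\]
Let $D$ be the symmetric matrix with $De_k = \frac{s_k}{2} e_k$ for all $k$. Then $(DR_K)^{\top} e_k = \frac{s_k}{2} y_k$, so by (\ref{squares}) the last expressions add up to $Q(DR_K)$. By Proposition~\ref{rank} this is at most $1 + |K|$. As $\psi(\tau\gamma_v) = 1$ for $v \in K$, the proposition follows. $\square$

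\bigskip

It remains to integrate over $\tau$. We state this step separately, because it is needed again in Section~3.

\begin{proposition} \label{integral}
Let $m \ge 2$, and let $F$ be a continuous nondecreasing function on $(0,\infty)$ such that $F(\tau) = \tau^2(m^2-m)$ for $\tau \le \frac1m$, and
\begin{equation} \label{middle}
F(\tau) \ge (2\tau-\tau^2)\, m - 1 \qquad \text{for } \tfrac1m \le \tau \le 1.
\end{equation}
Then $\int_0^\infty F(\tau)\, \tau^{-2}\, d\tau \ge 2m \ln m$. If equality holds here, then it holds in (\ref{middle}) on the whole interval.
\end{proposition}

\noindent \textbf{Proof} The integral over $(0,\frac1m]$ equals $m-1$. By (\ref{middle}), the integral over $[\frac1m,1]$ is at least $2m\ln m - 2(m-1)$. The integral over $[1,\infty)$ is at least $F(1) \ge m-1$. The statement about equality follows from continuity. $\square$

\bigskip

By (\ref{gamma}) and Proposition~\ref{window}, the function $F(\tau) = \sum_v \psi(\tau\gamma_v)$ satisfies these assumptions. Integration by parts gives
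\[
\int_0^\infty \frac{\psi(x)}{x^2}\, dx = \int_0^\infty \frac{\psi'(x)}{x}\, dx = 1 + (1 - e^{-3/2}) = 2c.
\]
Hence $\int_0^\infty F(\tau)\,\tau^{-2}\, d\tau = 2c \sum_v \gamma_v$, and we conclude that
\begin{equation} \label{key}
m \ln m \le c \sum_{v \in V} \sqrt{|S_v||T_v|}.
\end{equation}
Together with (\ref{sizes}), this proves (i). $\square$

\section{Proof of Theorem~\ref{multi} and its extremal cases}

Let $\{(S_v,T_v)\}_{v \in V}$ be a decomposition of $\lambda K_m$ with $m \ge 2$, and write $h = 2\lambda$. Define $\gamma_v$ and $N_v$ as before. We now have
\begin{equation} \label{multigamma}
\sum_{v \in V} (N_v + N_v^{\top}) = \lambda (J - I), \qquad \gamma_v \le \frac m2, \qquad \sum_{v \in V} \gamma_v^2 = \lambda \binom m2.
\end{equation}
Let $u_v$ and $w_v$ be the indicator vectors of $S_v$ and $T_v$, scaled to length $1$. They are orthogonal, so $p_v = (u_v+w_v)/\sqrt2$ and $q_v = (u_v-w_v)/\sqrt2$ are orthonormal. As in the algebraic proofs of the Graham--Pollak theorem, we write each part as a difference of two squares:
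\[
M_v := \frac{N_v + N_v^{\top}}{\gamma_v} = p_v p_v^{\top} - q_v q_v^{\top}.
\]
This time each part is subtracted gradually. Its cost will be measured by
\[
\varphi(x) =
\begin{cases}
hx^2 & \text{if } 0 < x \le \frac1h, \\[2pt]
hx^2 - \dfrac{(hx-1)^2}{h-1} & \text{if } \frac1h \le x \le 1, \\[2pt]
1 & \text{if } x \ge 1.
\end{cases}
\]
This function is continuous and nondecreasing, with $\varphi'(x) = \frac{2h(1-x)}{h-1}$ in the middle range.

\begin{proposition} \label{soft}
For every $\tau>0$ we have $(2\tau-\tau^2)\, m \le 1 + \sum_{v \in V} \varphi(\tau\gamma_v/\lambda)$.
\end{proposition}

\noindent \textbf{Proof} Put $x_v = \tau\gamma_v/\lambda$. Let $\xi_v$ be $0$, $\frac{hx_v-1}{h-1}$ or $x_v$, according as $x_v$ lies in the first, second or third range in the definition of $\varphi$. By (\ref{multigamma}), we can write one symmetric matrix in two ways:
\[
R \;=\; \tau J - \sum_{v \in V} \xi_v M_v \;=\; \tau I + \sum_{v \in V} (x_v - \xi_v) M_v.
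\]
In the second expression, each off-diagonal entry receives a contribution from exactly $\lambda$ of the matrices $M_v$. We apply the Cauchy--Schwarz inequality to each entry. Since $\|M_v\|^2 = 2$, this gives
\begin{equation} \label{CS}
Q(R) \ge (2\tau-\tau^2)\, m - h \sum_{v \in V} (x_v-\xi_v)^2.
\end{equation}

Let $f(z) = 2z - z^2$ for $z \le 1$, and $f(z) = 1$ for $z \ge 1$. This function is concave and nondecreasing, and $f(0)=0$. For a symmetric matrix $X$, let $\tr f(X)$ be the sum of the values of $f$ at the eigenvalues of $X$. As $f(z) \ge 2z-z^2$ for all $z$, we have $Q(R) \le \tr f(R)$.

Let $Z$ be the matrix whose columns are $\sqrt{\tau}$ times the all-ones vector and the vectors $\sqrt{\xi_v}\, q_v$, $v \in V$. The first expression for $R$ shows that $ZZ^{\top} - R = \sum_v \xi_v\, p_v p_v^{\top}$ is positive semidefinite. By the monotonicity of eigenvalues,
\[
\tr f(R) \le \tr f(ZZ^{\top}) = \tr f(Z^{\top} Z),
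\]
where the equality holds because the two products have the same nonzero eigenvalues. The diagonal entries of $Z^{\top}Z$ are $\tau m$ and the numbers $\xi_v$. They are obtained from its eigenvalues by a doubly stochastic matrix, so Jensen's inequality gives
\[
\tr f(Z^{\top}Z) \le f(\tau m) + \sum_{v \in V} f(\xi_v) \le 1 + \sum_{v \in V} f(\xi_v).
\]
(This step is a special case of an inequality of Rotfel'd~\cite{R}.) In each of the three ranges, substitution shows that $h(x_v-\xi_v)^2 + f(\xi_v) = \varphi(x_v)$. The proposition now follows from (\ref{CS}). $\square$

\bigskip

By (\ref{multigamma}) and Proposition~\ref{soft}, the function $F(\tau) = \sum_v \varphi(\tau\gamma_v/\lambda)$ satisfies the assumptions of Proposition~\ref{integral}. Moreover,
\[
\int_0^\infty \frac{\varphi(x)}{x^2}\, dx = \int_0^\infty \frac{\varphi'(x)}{x}\, dx = 2 + \frac{2h}{h-1} \Bigl( \ln h - 1 + \frac1h \Bigr) = \frac{2h \ln h}{h-1}.
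\]
Hence $2m \ln m \le \frac{4 \ln h}{h-1} \sum_v \gamma_v$. Since $2\gamma_v \le |S_v|+|T_v|$, this proves Theorem~\ref{multi}. $\square$

\bigskip

Hadamard matrices give decompositions of $\lambda K_m$, as is known from~\cite{CGP}. We define a \emph{Hadamard decomposition} recursively. For $m=1$ it is the empty family. For $m>1$, split the vertices into $h$ classes of equal size, and index the classes by the rows of a Hadamard matrix of order $h$ whose first column consists of ones. For each of the other $h-1$ columns, take the complete bipartite graph between the classes having $+1$ and those having $-1$ in that column. Finally, take a Hadamard decomposition inside each class.

Two rows of the matrix differ in exactly $\lambda$ columns, so this is a decomposition of $\lambda K_m$. Here $m$ is a power of $h$, and each vertex lies in $(h-1)\log_h m$ of the graphs. Thus the bound of Theorem~\ref{multi} is attained. For other values of $m$, deleting vertices gives weight at most $(h-1)\, m \lceil \log_h m \rceil$. So if a Hadamard matrix of order $2\lambda$ exists, the minimum weight is $(2\lambda-1)\, m \log_{2\lambda} m + O_\lambda(m)$ for all $m$.

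\begin{theorem} \label{equality}
A decomposition of $\lambda K_m$ has weight $(2\lambda-1)\, m \log_{2\lambda} m$ if and only if it is a Hadamard decomposition.
\end{theorem}

\noindent \textbf{Proof} We have verified one direction, and prove the other by induction on $m$. Let $m \ge 2$, and suppose that the weight is $(h-1)\, m \log_h m$. Then equality holds in Proposition~\ref{integral}, and hence in Proposition~\ref{soft} for $\frac1m \le \tau \le 1$.

Let $U$ be the set of $v \in V$ with $|S_v| = |T_v| = \frac m2$; all other $v$ have $\gamma_v < \frac m2$. Take $\tau = (1+\varepsilon)/m$, with $\varepsilon>0$ so small that $x_v < \frac1h$ for $v \notin U$, and $\varepsilon < 1$. For $v \in U$ we have $hx_v = 1+\varepsilon$. Therefore
\[
F(\tau) = \tau^2(m^2-m) - \frac{|U|\,\varepsilon^2}{h-1}, \qquad (2\tau-\tau^2)\, m - 1 = \tau^2(m^2-m) - \varepsilon^2.
\]
These two quantities are equal, so $|U| = h-1$.

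Equality must also hold in (\ref{CS}). The graph $v$ contributes $(x_v-\xi_v)/\gamma_v$ to each entry that it covers. This number equals $\tau/\lambda$ for $v \notin U$, and is smaller for $v \in U$. It follows that every edge is covered by the graphs in $U$ either $0$ or $\lambda$ times.

Assign to each vertex a $\pm1$ vector of length $h$, consisting of a $1$ followed by the signs that record its sides in the graphs of $U$. Two different vectors differ in $\lambda = h/2$ places, so they are orthogonal. Hence the vertices fall into at most $h$ classes according to their vectors. Let $m_1,m_2,\ldots$ be the sizes of the classes. Counting the edges of the graphs in $U$, we get
\[
\frac{\lambda}{2} \Bigl( m^2 - \sum_k m_k^2 \Bigr) = (h-1)\, \frac{m^2}{4},
\]
that is, $\sum_k m_k^2 = m^2/h$. This forces exactly $h$ classes, each of size $m/h$, and their vectors are the rows of a Hadamard matrix.

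Each remaining graph is connected and has no edge between different classes, so it lies inside one class. These graphs form decompositions on the $h$ classes, of total weight $(h-1)\, m \log_h (m/h)$. By Theorem~\ref{multi}, each of these $h$ decompositions attains the bound. The induction hypothesis completes the proof. $\square$

\section{Generalizations and reformulations}

\subsection{Larger cross intersections}

For a $t$-cross intersecting system, the pairs $(S_v,T_v)$ defined in Section~2 form a decomposition of $2tK_m$, and (\ref{sizes}) still holds. Theorem~\ref{multi} therefore has the following consequence.

\begin{corollary} \label{tcross}
For all positive integers $a,b,t$ we have
\[
m(a,b,t) \le (4t)^{2\sqrt{ab}/(4t-1)}.
\]
\end{corollary}

This is nearly sharp for large $t$. Suppose that $4t+1$ is a prime power. For $i$ in the field of that order, let $A_i$ and $B_i$ be the translates by $i$ of the set of nonzero squares and the set of nonsquares. Then $A_i$ is the neighborhood of $i$ in the Paley graph. Two vertices of this graph have $t-1$ common neighbors if they are adjacent, and $t$ if they are not. In both cases $|A_i \cap B_j| = t$, so $m(2t,2t,t) \ge 4t+1$. Together with (\ref{product}) and Corollary~\ref{tcross}, this gives
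\[
\frac{\ln(4t+1)}{2t} \;\le\; \lim_{n \to \infty} \frac{\ln m(n,n,t)}{n} \;\le\; \frac{2\ln(4t)}{4t-1}.
\]
The ratio of the two bounds is less than $1 + \frac{1}{4t-1}$.

For $t=1$, Corollary~\ref{tcross} gives only $C \le 2^{4/3} = 2.519\ldots$. Since Theorem~\ref{multi} is sharp for $\lambda=2$, the better bound in Theorem~\ref{main} depends on each edge being covered once in each direction.

\subsection{Sets of different sizes}

Bollob\'as's theorem has a weighted form, which allows the sizes to vary from pair to pair. So does part (i) of Theorem~\ref{main}.

\begin{corollary} \label{weighted}
Every $1$-cross intersecting system $\{(A_i,B_i)\}_{i=1}^m$ satisfies
\[
\sum_{i=1}^m e^{-c(|A_i|+|B_i|)/2} \le 1.
\]
\end{corollary}

\noindent \textbf{Proof} Let $\Sigma$ denote the sum, and let $k_0 = \max_i (|A_i|+|B_i|)$. Form the product of $N$ copies of the system, and let $m_k$ be the number of its pairs whose two sets have total size $k$. Applying (\ref{key}) to these pairs, with $2\gamma_v \le |S_v|+|T_v|$, we get $m_k \le e^{ck/2}$. Sizes add in the product, so
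\[
\Sigma^N = \sum_{k=0}^{Nk_0} m_k\, e^{-ck/2} \le Nk_0+1.
\]
Letting $N \to \infty$ gives $\Sigma \le 1$. $\square$

\bigskip

Here $e^{c/2} < 1.56$. The system on $\mathbb{Z}_5$ shows that this base cannot be replaced by any number below $5^{1/4} = 1.495\ldots$.

\subsection{A complete bipartite graph minus a perfect matching}

Let $G_m$ be obtained from $K_{m,m}$ by deleting a perfect matching. As observed in~\cite{FGK}, a $1$-cross intersecting system of $m$ pairs corresponds to a partition of the edges of $G_m$ into complete bipartite subgraphs. In our notation these have sides $S_v$ and $T_v$. Inequality (\ref{key}) then gives the following.

\begin{corollary} \label{crown}
If the edges of $G_m$ are partitioned into complete bipartite subgraphs, then the orders of these subgraphs add up to at least $1.56\, m \log_2 m$.
\end{corollary}

If the subgraphs may overlap, total order $(1+o(1))\, m \log_2 m$ suffices. This is seen by taking the pairs $(A, [2n] \setminus A)$ with $|A|=n$. For partitions, powers of the system on $\mathbb{Z}_5$ give total order at most $4m \lceil \log_5 m \rceil$, which is about $1.723\, m \log_2 m$. We do not know whether this construction is asymptotically optimal.

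\begin{question}
Is $C = \sqrt5$? Equivalently, does every $1$-cross intersecting system satisfy $\sum_i 5^{-(|A_i|+|B_i|)/4} \le 1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} N. Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.

\bibitem{B} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{CGP} D. de Caen, D. A. Gregory and D. Pritikin, Minimum biclique partitions of the complete multigraph and related designs, in: \emph{Graphs, Matrices, and Designs}, Dekker, New York, 1993, 93--119.

\bibitem{FGK} Z. F\"uredi, A. Gy\'arf\'as and Z. Kir\'aly, Problems and results on $1$-cross-intersecting set pair systems, \emph{Combin. Probab. Comput.} 32 (2023), 691--702.

\bibitem{GP} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching, \emph{Bell System Tech. J.} 50 (1971), 2495--2519.

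\bibitem{Ha} G. Hansel, Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables, \emph{C. R. Acad. Sci. Paris} 258 (1964), 6037--6040.

\bibitem{H19} R. Holzman, On $2$-colored graphs and partitions of boxes, \emph{European J. Combin.} 79 (2019), 214--221.

\bibitem{H21} R. Holzman, A bound for $1$-cross intersecting set pair systems, \emph{European J. Combin.} 96 (2021), 103345.

\bibitem{KS} G. Katona and E. Szemer\'edi, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 2 (1967), 23--28.

\bibitem{KL} J. Kim and H. Lee, Covering multigraphs with bipartite graphs, arXiv preprint, 2023.

\bibitem{KMP} D. King, V. Magnan and C. Palmer, $1$-cross intersecting set pair systems are small, arXiv:2609.23891.

\bibitem{KMN} A. V. Kostochka, G. McCourt and M. Nahvi, On sizes of $1$-cross intersecting set pair systems, \emph{Siberian Math. J.} 62 (2021), 842--849.

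\bibitem{R} S. Yu. Rotfel'd, Remarks on the singular numbers of a sum of completely continuous operators, \emph{Funct. Anal. Appl.} 1 (1967), 252--253.

\bibitem{T} H. Tverberg, On the decomposition of $K_n$ into complete bipartite graphs, \emph{J. Graph Theory} 6 (1982), 493--494.

\end{thebibliography}

\end{document}
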